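\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{defi}[pro]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mz}{\mathcal{Z}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\fin}{\hspace{\stretch{1}}$\Box$\medskip}

\begin{document}

\title{Type I blow-up without radial symmetry for the exponential reaction-diffusion equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
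We study the Dirichlet problem for $u_t=\Delta u+e^u$ in dimension three, where the equation is supercritical. The blow-up rate has been known for radial solutions and for solutions that increase in time. We prove that every solution that is even and nonincreasing in each $|x_i|$ can blow up only with the type I rate, and that it then converges to a single, radially symmetric, selfsimilar profile. Intersection comparison is replaced by an argument based on analyticity in time and on a non-selfadjoint realization of the linearization at the singular steady state.
\end{abstract}

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{eq1}
\left\{
\begin{array}{lll}
u_t=\Delta u+e^u,&\quad x\in\Omega,&t>0,\\
u=0,&\quad x\in\partial\Omega,&t>0,\\
u(x,0)=u_0(x)\ge0,&\quad x\in\Omega,&
\end{array}\right.
\end{equation}
where $\Omega\subset\R^3$ is a smooth bounded domain and $u_0\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$. It is the Frank-Kamenetskii model of thermal ignition in the physical dimension, see \cite{BE}. If the maximal existence time $T$ is finite, comparison with the equation $u'=e^u$ gives
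$$\log(T-t)+\|u(\cdot,t)\|_\infty\ge0 .$$
The blow-up is of type I if this quantity is also bounded above, and of type II otherwise.

Most descriptions of the singularity start from the type I bound; \cite{FII} is a recent example. Pulkkinen \cite[Theorem 3]{P} considers a solution in a ball, not necessarily radial, that blows up at the origin with type I rate and satisfies
\begin{equation}\label{conv}
\lim_{t\uparrow T}\big[\log(T-t)+u(y\sqrt{T-t},t)\big]=\varphi(y)
\end{equation}
locally uniformly, where
\begin{equation}\label{ss}
\Delta\varphi-\frac y2\cdot\nabla\varphi+e^\varphi-1=0,
\end{equation}
$\varphi(0)=\alpha>0$, $\nabla\varphi(0)=0$ and
\begin{equation}\label{asy}
\lim_{|y|\to\infty}\big(\varphi(y)+2\log|y|\big)=C_\alpha .
\end{equation}
He proves that $u(x,T)+2\log|x|\to C_\alpha$ as $x\to0$. There are infinitely many radial profiles of this kind \cite{ET}. He remarks that it is not known whether nonradial ones exist.

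The type I bound itself is known for solutions with $u_t\ge0$ in convex domains, by Friedman and McLeod \cite{FMc}, and for radial solutions with maximum at the origin in dimensions $3\le N\le9$, by Fila and Pulkkinen \cite{FP}. See \cite{FK} for radial solutions with more general nonlinearities. We treat the following nonradial class.

\begin{defi}
A function $f$ is coordinatewise decreasing if $f(x')\ge f(x)$ whenever $|x_i'|\le|x_i|$ for $i=1,2,3$. The pair $(\Omega,u_0)$ is admissible if $u_0$ and the characteristic function of $\Omega$ are coordinatewise decreasing.
\end{defi}

Any smooth bounded convex domain that is symmetric in the coordinate planes is allowed. No sign of $u_t$, no smallness and no closeness to a radial function is assumed. Our main result is the following.

\begin{theo}\label{T1}
Let $(\Omega,u_0)$ be admissible and let the solution of (\ref{eq1}) blow up at $T<\infty$. Then the origin is the only blow-up point and the blow-up is of type I.
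\end{theo}

The second result says that the singularity is always radial to leading order.

\begin{theo}\label{T2}
Under the same assumptions, the limit (\ref{conv}) exists locally uniformly in $\R^3$, and $\varphi$ is a radial nonincreasing solution of (\ref{ss}). Either $\varphi\equiv0$, or $\varphi(0)=\alpha>0$ and (\ref{asy}) holds.
\end{theo}

In a ball, the hypotheses of \cite[Theorem 3]{P} therefore hold for every admissible solution whose profile is not constant. Along the way we show that (\ref{ss}) has no nonradial coordinatewise decreasing solution with bounded gradient (Proposition \ref{class}). We do not settle the question of the rate for data without symmetry.

For the nonlinearity $u^p$, type I blow-up holds without symmetry below the Sobolev exponent \cite{GK2,Q}, and at that exponent in high dimensions \cite{MTZ}. Between the Sobolev and Joseph--Lundgren exponents it was proved for radial solutions by Matano and Merle \cite{MM}, see also \cite{Mi}. In that range Collot, Rapha\"el and Szeftel \cite{CRS} constructed nonradial type I solutions near radial selfsimilar ones, while del Pino, Musso, Wei and Zhou \cite{DMWZ} found nonradial type II solutions for $p=3$ and $N\ge5$. We know of no earlier result that excludes type II blow-up for a supercritical nonlinearity in a class of large nonradial solutions that are not monotone in time.

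The proofs in \cite{MM,FP,FK} count the intersections of $u$ with the singular steady state, which here is
$$U_*(x)=\log\big(2/|x|^2\big).$$
This tool is not available to us, and we proceed as follows. In Section 2 we classify the possible selfsimilar limits and show that type II blow-up forces $U_*$ to be one of them. In Section 3 we show that $u$ is then close to $U_*$ outside a core whose radius vanishes faster than every power of $T-t$. The main difficulty is to exclude such a core, since the nonradial part of $u-U_*$ hides it to all orders. In Section 4 we construct complex valued approximations of $u$ that have no core and are analytic in time across $t=T$. In Section 5 we compare $u$ with them. The amplitude of the core has to move along a logarithmic spiral, and analyticity prevents it from turning in the direction in which the spiral shrinks. This proves Theorem \ref{T1}. Theorem \ref{T2} is proved in the last section.

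\section{A priori estimates and selfsimilar limits}

From now on $u$ is as in Theorem \ref{T1}, and constants may depend on $u$. We write $\sigma=T-t$, and $r$ is the distance to the origin in the space variable in use. We fix a smooth radial nonincreasing function $\chi$, equal to $1$ in $B_1$ and to $0$ outside $B_2$, and put $\chi_h=\chi(\cdot/h)$. We also fix $r_0\le1$ with $B_{4r_0}\subset\Omega$. Subsequences are not relabelled.

By the maximum principle, $u(\cdot,t)$ is coordinatewise decreasing and $u_{x_i}<0$ in $\Omega\cap\{x_i>0\}$ for $t>0$. The first result uses the method of \cite{FMc}.

\begin{pro}\label{single}
The solution $u$ is bounded outside every neighbourhood of $x=0$.
\end{pro}

\pf Let $a=(h,0,0)\in\Omega$ with $h>0$, and let $B\Subset\Omega\cap\{x_1>0\}$ be a ball centred at $a$. Since $-u_{x_1}$ is a positive supersolution of the heat equation, $u_{x_1}\le-c$ in $B\times[T/2,T)$. Take $0\le\zeta\in C_c^\infty(B)$ with $\zeta(a)=1$. Then
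\begin{align*}
(\partial_t-\Delta-e^u)(\zeta^3e^{u/2})&=e^{u/2}\Big(-\frac12\zeta^3e^u-\frac14\zeta^3|\nabla u|^2-\nabla\zeta^3\cdot\nabla u-\Delta\zeta^3\Big)\\
&\le-\frac12(\zeta e^{u/2})^3+C\zeta e^{u/2}\le C .
\end{align*}
For small $\eps$, the maximum principle gives $e^tu_{x_1}+\eps\zeta^3e^{u/2}\le0$. Hence $\partial_{x_1}e^{-u/2}\ge c$ near $a$, and $u(a,t)\le C$. By monotonicity, $u\le C$ for $|x_1|\ge h$. The other coordinates are treated alike. \fin

The function $\wt u=\chi_{r_0}u$ is coordinatewise decreasing and solves $\wt u_t=\Delta\wt u+e^{\wt u}+f$ in $\R^3\times[T/2,T)$, where $f$ is bounded and vanishes in $B_{r_0}$. For $a\in\R^3$ and $t_0\in[3T/4,T]$, the rescaled solution with centre $(a,t_0)$ is
$$w(y,s)=\log(t_0-t)+\wt u(a+y\sqrt{t_0-t},t),\qquad s=-\log(t_0-t).$$
It satisfies
$$w_s=Aw+e^w-1+e^{-s}f,\qquad A=\Delta-\frac y2\cdot\nabla .$$
Let $\rho$ be the probability density proportional to $e^{-|y|^2/4}$, and let $\|\cdot\|_\rho$ and $\langle\cdot,\cdot\rangle$ be the norm and scalar product of $L^2_\rho$. The energy $E(w)=\int(\frac12|\nabla w|^2-e^w+w)\rho$ of Giga and Kohn \cite{GK} satisfies, uniformly in the centre,
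\begin{equation}\label{en}
\frac{d}{ds}E(w)\le-\frac12\|w_s\|_\rho^2+Ce^{-2s},\qquad E(w)\le C .
\end{equation}
By Jensen's inequality $m=\int w\rho$ satisfies $m'\ge e^m-1-Ce^{-s}$. Since $m$ exists for all large $s$,
\begin{equation}\label{jen}
\int w\rho\le Ce^{-s}.
\end{equation}
We also use the Poincar\'e inequality
\begin{equation}\label{poi}
\|w\|_\rho\le C\big(\|\nabla w\|_\rho+\sup_{B_1}|w|\big).
\end{equation}
Finally, if $w\in H^1_\rho(\R^N)$ is bounded above and $k=Aw+e^w-1\in L^2_\rho$, then $w\in H^2_\rho$, and integration by parts gives the Pohozaev identity
\begin{equation}\label{poh}
\int\Big(\frac{|y|^2}4-\frac{N-2}2\Big)|\nabla w|^2\rho=-\int k\Big(y\cdot\nabla w+N-\frac{|y|^2}2\Big)\rho .
\end{equation}

\begin{pro}\label{apriori}
In $\R^3\times[T/2,T)$ we have $e^{\wt u}+|\nabla\wt u|^2\le C(r^{-2}+\sigma^{-1})$.
\end{pro}

\pf The gradient bound follows from the bound for $e^{\wt u}$ by the variation of constants formula, because $\int|x-z|^{-2}|z|^{-2}dz=C|x|^{-1}$ and $\int_0^t(t-t')^{-1/2}(T-t')^{-1}dt'\le C\sigma^{-1/2}$.

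If the bound for $e^{\wt u}$ fails, there are $T_n\uparrow T$ such that the maximum of $e^{u/2}\min\{|x|,\sqrt{T_n-t}\}$ over $\overline\Omega\times[0,T_n]$ tends to infinity. Let it be attained at $(a_n,t_n)$. Then $(a_n,t_n)\to(0,T)$. Put
$$\lambda_n=e^{-u(a_n,t_n)/2},\qquad u_n(x,t)=\wt u(a_n+\lambda_nx,t_n+\lambda_n^2t)+2\log\lambda_n .$$
With $b_n=-a_n/\lambda_n$, we have $|b_n|\to\infty$, $(T-t_n)/\lambda_n^2\to\infty$ and
\begin{equation}\label{un}
e^{u_n}\le1+C|b_n|^2|x-b_n|^{-2}\qquad\text{for }t\le0 .
\end{equation}
Since $u_n(0,0)=0$, the Harnack inequality applied to $C-u_n$ shows that $u_n$ converges locally smoothly for $t<0$. The limit is bounded above and monotone in one variable, say $x_3$. Its translates in the direction of increase converge to a solution independent of $x_3$. Moving $a_n$ and using a diagonal argument, we may thus assume that the limit of $u_n$ is itself independent of $x_3$, with (\ref{un}) still valid.

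Let $w_n(y,s)=-s+u_n(e^{-s/2}y,-e^{-s})$, and let $\bar w$ be its limit, regarded as a function of $y\in\R^2$. By (\ref{un}), (\ref{en}) and (\ref{poi}), $w_n(\cdot,s)$ is bounded in $H^1_\rho$ for each $s$ and $E(w_n(\cdot,0))\ge-C$. Hence $\int_{-\infty}^0\|\bar w_s\|_\rho^2<\infty$. Next apply (\ref{jen}) with the centre $(a_n,t_n+\lambda_n^2e^{-s}/2)$. Since $v\mapsto\int v(\sqrt{3/2}\,y)\rho$ is continuous on $L^2_\rho$, we obtain
\begin{equation}\label{jen2}
\int\bar w\big(\sqrt{3/2}\,y,s\big)\rho\le-\log\frac32\qquad\text{for all }s .
\end{equation}

Choose $s_k\to-\infty$ with $\|\bar w_s(\cdot,s_k)\|_\rho\to0$ and let $v_k=\bar w(\cdot,s_k)$. By (\ref{poh}) with $N=2$, $\||y|\nabla v_k\|_\rho\to0$. Let $c_k$ be the mean of $v_k$ over $B_2\setminus B_1$. The Poincar\'e inequality outside $B_1$, and the inequality $\|v\|_{L^2}\le\|y\cdot\nabla v\|_{L^2}$ for $v=\chi(v_k-c_k)$, give $\|v_k-c_k\|_\rho\to0$. The equation then shows that $e^{v_k}\to1$ in the sense of distributions. By the Moser--Trudinger inequality, $e^{v_k-c_k}\to1$ in $L^1(B_2\setminus B_1)$. Thus $c_k\to0$ and $\|v_k\|_\rho\to0$, which contradicts (\ref{jen2}). \fin

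We next classify the limits. Subscripts on $\varphi$ denote derivatives in the following proof.

\begin{pro}\label{class}
Let $\varphi$ be a coordinatewise decreasing solution of (\ref{ss}) in $\R^3\setminus\{0\}$ with $e^\varphi+|\nabla\varphi|^2\le C(1+r^{-2})$. If $\varphi$ is smooth at the origin, then it is radial. If $\varphi-U_*$ is bounded near the origin, then $\varphi=U_*$.
\end{pro}

\pf In the second case let $W=\varphi-U_*$. With primes denoting derivatives in $\log r$,
\begin{equation}\label{cyl}
W''+(1-r^2/2)W'+\Delta_{S^2}W+2(e^W-1)=0 .
\end{equation}
As in \cite{BV}, all derivatives of $W$ in these variables are bounded for $r<1$, and multiplication by $W'$ shows that $W'$ is square integrable there. So each limit $v$ of $W$ as $r\to0$ solves $\Delta_{S^2}v+2(e^v-1)=0$. It defines a conformal metric of curvature one on $S^2$, and hence $e^{-v(\theta)/2}=\sqrt{1+|b|^2}+b\cdot\theta$ for some $b\in\R^3$. As $v$ is even, $v=0$. Thus $W\to0$ with all its derivatives. Since $W_{12}$ is odd in $y_1$ and $y_2$,
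\begin{equation}\label{12}
\varphi_{12}=(4+o(1))\,y_1y_2\,r^{-4}\qquad\text{as }r\to0 .
\end{equation}

Now consider both cases. The derivatives of $\varphi$ grow at most polynomially at infinity. With $\ml=A+e^\varphi$, differentiation gives
\begin{equation}\label{jac}
\ml\varphi_i=\tfrac12\varphi_i,\qquad\ml\varphi_{12}=\varphi_{12}-e^\varphi\varphi_1\varphi_2,\qquad\ml(y_2\varphi_1)=\ml(y_1\varphi_2)=2\varphi_{12}.
\end{equation}
If some $\varphi_i$ vanishes identically, then $\varphi$ is smooth and (\ref{poh}) with $N=2$ gives $\varphi=0$. Otherwise $\varphi_i<0$ for $y_i>0$, by the strong maximum principle. Let $O=\{y_1>0,\,y_2>0\}$. If $P>0$ is smooth in $O$ and $\ml P/P$ is bounded above, then every $v\in H^1_\rho(O)$ with zero trace satisfies Picone's inequality
\begin{equation}\label{pic}
I(v):=\int_O(|\nabla v|^2-e^\varphi v^2)\rho\ge\int_O\Big(P^2|\nabla(v/P)|^2-\frac{\ml P}Pv^2\Big)\rho .
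\end{equation}
This is an identity for compactly supported $v$, and it extends by Hardy's inequality and Fatou's lemma.

Take $v=\max\{-\varphi_{12},0\}$. In the singular case $v$ vanishes near the origin by (\ref{12}). By (\ref{jac}), $I(v)\le-\|v\|_\rho^2$, while (\ref{pic}) with $P=-\varphi_1$ gives $I(v)\ge-\frac12\|v\|_\rho^2$. Hence $\varphi_{12}\ge0$ in $O$. It follows that
$$P=\varphi_{12}-\tfrac12y_2\varphi_1>0,\qquad\ml P=-e^\varphi\varphi_1\varphi_2<0\qquad\text{in }O .$$
The function $v=y_1\varphi_2-y_2\varphi_1$ belongs to $H^1_\rho$, vanishes on $\partial O$ and solves $\ml v=0$. So $I(v)=0$, and (\ref{pic}) with this $P$ gives $v=0$. The same holds for the other pairs of coordinates, so $\varphi$ is radial.

In the singular case, (\ref{cyl}) now shows that the nonnegative function $\frac12W'^2+2(e^W-1-W)$ is nonincreasing for $r<\sqrt2$. It tends to $0$ as $r\to0$, and so $W=0$. \fin

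\begin{pro}\label{typeII}
Let $w$ have centre $(0,T)$. If the blow-up is of type II, then $E(w(\cdot,s))\to E(U_*)$ as $s\to\infty$, and $\|w(\cdot,s_n)-U_*\|_\rho\to0$ for some $s_n\to\infty$.
\end{pro}

\pf Choose $t_n\to T$ such that the maximum of $\sigma e^{u(0,t)}$ over $[0,t_n]$ is attained at $t_n$ and tends to infinity. Let $\mu_n=e^{-u(0,t_n)/2}$. Then $e^u\le\mu_n^{-2}$ for $t\le t_n$. By the Harnack inequality and (\ref{poi}), the energy with centre $(0,t_n)$ is at least $-C$ at the time $t_n-\mu_n^2$. By (\ref{en}) the same is true at earlier times. By Proposition \ref{apriori}, this energy is at most a constant plus the minimum of the rescaled solution over $|y|=1$. Therefore
\begin{equation}\label{low}
\wt u(x,t)\ge-2\log|x|-C\qquad\text{if }|x|^2=t_n-t\ge\mu_n^2,\quad t\ge T/2 .
\end{equation}
Letting $n\to\infty$, we get $w\ge-C$ for $|y|=1$. So $w$ is bounded on compact subsets of $\R^3\setminus\{0\}$, $E(w)$ has a finite limit, and $\int^\infty\|w_s\|_\rho^2<\infty$. With $s_n=-\log(T-t_n)$, the functions $w(y,s_n+s)$ converge locally smoothly for $y\ne0$ to a solution $\varphi$ of (\ref{ss}). Since $\mu_n^2=o(T-t_n)$, (\ref{low}) gives $\varphi\ge U_*-C$ in $B_1$. By Proposition \ref{class}, $\varphi=U_*$. Dominated convergence finishes the proof. \fin

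\section{Estimates near the singular steady state}

In this section we show that a type II solution has a very small core (Proposition \ref{flat}). We begin with estimates at a fixed time.

Let $U_\mu$ be the radial solution of $\Delta U+e^U=0$ with $U_\mu(0)=-2\log\mu$, and let $\Phi_\mu=U_\mu-U_*$. Then $\Phi_\mu(r)=\Phi(r/\mu)$, where
\begin{equation}\label{EF}
\Phi''+\Phi'+2(e^\Phi-1)=0
\end{equation}
in the variable $\log r$. The origin is a globally attracting focus of this equation, with exponents $\nu$ and $\bar\nu$, where
$$\nu=-\tfrac12+i\omega,\qquad\omega=\tfrac{\sqrt7}2 .$$
Hence there is a complex number $c_0\ne0$ such that, for all $r,\mu>0$,
\begin{equation}\label{Phi}
\big|\Phi_\mu-2\re(c_0\mu^{-\nu}r^\nu)\big|\le C\mu/r,\qquad|\Phi_\mu|\le C(\mu/r)^{1/2}.
\end{equation}
Define
$$g(z)=z(e^z-1)-2(e^z-1-z)=z^3/6+O(z^4).$$
By (\ref{EF}), $\big[r(\Phi'^2+\Phi\Phi'+4(e^\Phi-1-\Phi))\big]'=-2rg(\Phi)$. The bracket tends to $0$ as $r\to0$ and to $7|c_0|^2$ as $r\to\infty$. Thus
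\begin{equation}\label{sign}
\int_{\R^3}2r^{-2}g(\Phi_\mu)\,dx=-28\pi|c_0|^2\mu ,
\end{equation}
and the integral converges absolutely. Its sign will be essential.

We call $z$ even if $z(-x)=z(x)$, and write $z^\perp$ for $z$ minus its spherical mean. If $z$ is even, $z^\perp$ contains only spherical harmonics of degree at least $2$. Let $\mz(B)$ be the space of even functions in $H^2(B)$ that vanish at the origin. The inequalities of Hardy and Morrey give
\begin{equation}\label{rel}
\|r^{-2}z\|_{L^2}+\|r^{-1}\nabla z\|_{L^2}+\sup r^{-1/2}|z|\le C\|z\|_{H^2},\qquad z\in\mz(B).
\end{equation}
We put $L=\Delta+2r^{-2}$ and $L_\mu=\Delta+e^{U_\mu}$.

\begin{lem}\label{lin}
Let $\|\cdot\|$ be the norm of $L^2(B_1)$.

(i) For $z\in\mz(B_1)$, $\|r^{-2}z\|\le C(\|L_\mu z\|+\|z^\perp\|)$, with $C$ independent of $\mu$.

(ii) If $v\in L^2(B_1)$ is radial and $Lv\in L^2(B_1\setminus\{0\})$, then $v=a_+r^\nu+a_-r^{\bar\nu}+z$ with $z\in\mz(B_1)$, and $|a_\pm|\le C(h^{-1}\|v\|+h\|Lv\|)$ for $0<h\le1$.

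(iii) If $z\in\mz(B_1)$, $|z|\le1$ and $|Lz|\le r^{\beta-2}$ with $1\le\beta\le3/2$, then $|z|\le Cr^\beta$.
\end{lem}

\pf For radial $z$, the equation $L_\mu z=k$ reads $z''+z'+2e^{\Phi_\mu}z=r^2k$. The coefficient is integrable near $\log r=-\infty$, it differs from $2$ by an integrable function near $+\infty$, and a change of $\mu$ translates it. So the forward propagator is bounded uniformly in $\mu$, and the same holds for $L$. The solution that starts from zero at $-\infty$ therefore satisfies
$$|z(r)|\le C\int_0^rr'|k(r')|\,dr',\qquad\|r^{-2}z\|\le C\|k\|.$$
This proves (i) and (iii) for the spherical mean, and the decomposition in (ii). The bound for $a_\pm$ follows by taking the norm in $L^2(B_h)$.

The positive function $-\partial_rU_\mu$ solves the radial equation for harmonics of degree $1$. Hence $\int(|\nabla v|^2-e^{U_\mu}v^2)\ge4\int r^{-2}v^2$ if $v\in H^1_0(B_1)$ contains only degrees at least $2$. With $v=(r^{-1}-1)z^\perp$ this gives
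$$\int\big(4(1-r)^2-1\big)r^{-4}|z^\perp|^2\le\|L_\mu z\|\,\|r^{-2}z^\perp\|,$$
and (i) follows. In (iii), $q(r)=\|z^\perp(r\,\cdot)\|_{L^2(S^2)}$ satisfies $\Delta q\ge4r^{-2}q-Cr^{\beta-2}$. Since $\beta(\beta+1)<4$, comparison gives $q\le Cr^\beta$. Interior estimates complete the proof. \fin

Let
$$\mf\psi=\Delta\psi+2r^{-2}(e^\psi-1).$$
The next result describes the core of a function close to $U_*$.

\begin{pro}\label{core}
For every $C_0$ there are $\delta_0,C>0$ with the following property. Let $v\in C^2(\overline{B_2})$ be coordinatewise decreasing, with $e^v+|\nabla v|^2\le C_0r^{-2}$. Let $V\in\mz(B_2)$ be real, and put
$$\psi=v-U_*-V,\qquad d=\|\psi\|_{L^2(B_2)}+\|\mf\psi\|_{L^2(B_2)}.$$
If $\|\psi\|_{L^2(B_2)}+\|V\|_{H^2(B_2)}\le\delta_0$, then
\begin{equation}\label{core1}
|\psi|\le Cd\,r^{-1/2}\ \text{ in }B_{1/2},\qquad\int_{B_{1/2}}r^{-2}|g(\psi)|\le C\min\{1,d^2\}.
\end{equation}
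If also $d\le\delta_0$, then with $\mu=e^{-v(0)/2}$ and $z=\psi-\Phi_\mu\in\mz(B_2)$,
\begin{equation}\label{core2}
\mu^{1/2}+\|z\|_{H^2(B_{1/2})}\le Cd,\qquad\int_{B_{1/2}}r^{-2}|g(\psi)-g(\Phi_\mu)|\le Cd^3 .
\end{equation}
\end{pro}

\pf Consider first a sequence $v_n$ of such functions with $v_n-U_*\to0$ and $\Delta v_n+e^{v_n}\to0$ in $L^2(B_2)$. We claim that
\begin{equation}\label{qual}
\mu_n\to0,\qquad\sup_{B_1}|v_n-U_{\mu_n}|\to0 .
\end{equation}
Fix a small $\delta>0$, and let $r_n$ be the largest radius $r\le1$ with $\max_{|x|=r}|v_n-U_*|=\delta$. Then $r_n\to0$. The functions $\wh v_n=v_n(r_n\cdot)+2\log r_n$ converge locally uniformly in $\R^3\setminus\{0\}$ to a coordinatewise decreasing steady state $\wh v\ne U_*$, with $|\wh v-U_*|\le\delta$ for $r\ge1$.

The bounded function $Z=x_1\partial_2\wh v-x_2\partial_1\wh v$ solves $\Delta Z+e^{\wh v}Z=0$, is even and has spherical mean zero. Its norm $q(r)$ in $L^2(S^2)$ satisfies $\Delta q\ge2r^{-2}q$ for $r>1$, so $q\le Cr^{-2}$ and $\nabla Z\in L^2(\R^3)$. The unweighted form of (\ref{pic}) in $\{x_1>0\}$, with $P=-\partial_1\wh v$, shows that $Z/P$ is constant; compare \cite{BCN}. As $Z/P$ is odd in $x_2$, $Z=0$. Thus $\wh v$ is radial.

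The function $W=\wh v-U_*$ is a nonzero solution of (\ref{EF}), and $W$ and $|W'|$ are bounded above. Its energy $\frac12W'^2+2(e^W-1-W)$ increases as $r\downarrow0$. If the energy were bounded, $W$ would tend to $0$ and so vanish identically. Hence $W\to-\infty$ as $r\to0$.

Now let $\bar v_n$ be the spherical mean of $\wh v_n$, and let $p_n=r^2e^{\bar v_n}$. For $r\le1$ and $0<\theta<1$, splitting the integral at the radius $\theta r$ and using the gradient bound, we have
$$-r\partial_r\bar v_n=\frac1{4\pi r}\int_{B_r}e^{\wh v_n}+o(1)\le C\theta+C_\theta\,p_n(r)+o(1).$$
So there is $\eta>0$ such that, for large $n$, $r\partial_r\log p_n\ge3/2$ wherever $p_n\le\eta$. Since $W\to-\infty$, we have $p_n\le\eta$ at some fixed radius. It follows that $e^{\wh v_n}\le Cr^{-1/2}$ near the origin. Hence $\wh v_n$ is bounded in $H^2(B_1)$ and converges uniformly there. Therefore $\wh v=U_\lambda$ with $\lambda=\lim\mu_n/r_n\in(0,\infty)$. This gives $|v_n-U_{\mu_n}|=o(1)$ for $r\le r_n$, and $|v_n-U_{\mu_n}|\le2\delta+o(1)$ for $r_n\le r\le1$. The claim (\ref{qual}) follows.

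Suppose that $d\le\delta_0$. We have $\mf\psi=\Delta(v-V)+e^{v-V}$, so $\|\Delta v+e^v\|_{L^2(B_2)}\le C\delta_0$ by (\ref{rel}). By (\ref{qual}), $\mu$ and $\sup_{B_1}|z|$ are as small as we wish if $\delta_0$ is small. Moreover, $L_\mu z=\mf\psi+O(r^{-2}z^2)$ and $z^\perp=\psi^\perp$. Lemma \ref{lin}(i) gives $\|r^{-2}z\|_{L^2(B_1)}\le Cd$, and hence $\|z\|_{H^2(B_{1/2})}\le Cd$ and $\mu^{1/2}\le C\|\Phi_\mu\|_{L^2(B_1)}\le Cd$. In $B_{1/2}$,
$$|g(\psi)-g(\Phi_\mu)|\le C(\Phi_\mu^2+z^2)|z|\le Cd^3r^{-1/2}.$$
This proves (\ref{core2}) and (\ref{core1}). If $d>\delta_0$, then (\ref{core1}) follows from $-C(1+|\log r|)\le\psi\le C$. \fin

In the rest of the section $w$ has centre $(0,T)$. Define
$$\mg\psi=A\psi+2r^{-2}(e^\psi-1),\qquad Q(\psi)=\int2r^{-2}g(\psi)\rho,$$
$$\me(\psi)=\int\Big(\frac12|\nabla\psi|^2-2r^{-2}(e^\psi-1-\psi)\Big)\rho=E(U_*+\psi)-E(U_*).$$
Then
\begin{equation}\label{vir}
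2\me(\psi)=Q(\psi)-\langle\mg\psi,\psi\rangle .
\end{equation}
For $\lambda\ge0$, let $K_\lambda$ be the space of solutions of $(A+2r^{-2}+\lambda)z=0$ in $L^2_\rho\cap\mz(B_1)$. It contains no nonzero radial function. By separation of variables it is spanned by finitely many functions $r^{\gamma_l}p(r^2)Y_l$, where $Y_l$ is a spherical harmonic of even degree $l\ge2$, $p$ is a polynomial, and
$$\gamma_l(\gamma_l+1)=l(l+1)-2,\qquad\gamma_l\ge\gamma_2>\tfrac32,\qquad\gamma_l+2\deg p=2\lambda .$$
In particular $K_0=\{0\}$. Let $\Pi_\lambda$ be the orthogonal projection onto $K_\lambda$.

\begin{pro}\label{coer}
For $\lambda\ge0$ and $\theta>0$ there is $\delta>0$ with the following property. Let $V\in\mz(\R^3)$ be real with compact support, $\psi=w(\cdot,s)-U_*-V$ and $d=\|\psi\|_\rho+\|\mg\psi\|_\rho$. If $\|\psi\|_\rho+\|V\|_\infty+\|V\|_{H^2(B_2)}\le\delta$, then (\ref{core1}) holds, $|Q(\psi)|+|\me(\psi)|\le Cd^2$, and
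\begin{equation}\label{coer1}
\|\mg\psi+\lambda\psi\|_\rho^2+\|\Pi_\lambda\psi\|_\rho^2-\theta Q(\psi)\ge\delta d^2 .
\end{equation}
\end{pro}

\pf By Proposition \ref{apriori},
\begin{equation}\label{crude}
|\psi|\le C(|\log r|+r),\qquad r^{-2}e^\psi\le C(1+r^{-2}).
\end{equation}
Testing $\mg\psi$ with $\min\{r,1\}^2\psi$ gives
\begin{equation}\label{grad}
\|\min\{r,1\}\nabla\psi\|_\rho\le Cd .
\end{equation}
So $\|\mf\psi\|_{L^2(B_2)}\le Cd$, and Proposition \ref{core} applies. Since $|g(\psi)|\le C(1+e^\psi)\psi^2$, the bounds for $Q$ and $\me$ follow from (\ref{core1}), (\ref{crude}) and (\ref{vir}).

Suppose that (\ref{coer1}) fails for a sequence $\psi_n$ with $\delta_n\to0$. Then $\psi_n\to0$ locally uniformly for $y\ne0$, and $Q(\psi_n)\to0$ by dominated convergence. The failure of (\ref{coer1}) then forces $d_n\to0$. By (\ref{grad}), (\ref{core2}) and (\ref{Phi}), $\psi_n/d_n$ converges in $L^2_\rho$ to a function $\psi_\infty$ with
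$$\psi_\infty-2\re(ar^\nu)\in\mz(B_{1/2}),\qquad a=\lim c_0\mu_n^{-\nu}/d_n .$$
The region $r\ge1/2$ contributes $o(d_n^2)$ to $Q(\psi_n)$. Indeed, $g(\psi_n)=o(\psi_n^2)$ on compact annuli, and monotonicity gives $r^{-2}(1+e^{\psi_n})\le CR^{-2}$ for $r\ge R$ and $n\ge n(R)$. By (\ref{core2}) and (\ref{sign}),
$$Q(\psi_n)/d_n^2\to-28\pi\rho(0)|a|^2 .$$
The failure of (\ref{coer1}) now gives $a=0$, $\Pi_\lambda\psi_\infty=0$ and $\|\mg\psi_n+\lambda\psi_n\|_\rho=o(d_n)$. So $\psi_\infty\in K_\lambda$ and hence $\psi_\infty=0$. But then $d_n=o(d_n)$. \fin

\begin{pro}\label{flat}
Assume that the blow-up is of type II, and let $W=u-U_*$. For every $K\ge1$ there is $C_K$ such that
\begin{equation}\label{flat1}
[W]:=|W|+r|\nabla W|+r^2|\nabla^2W|\le C_Kr\qquad\text{for }\sigma^K\le r\le r_0,\quad t\ge T/2 .
\end{equation}
Moreover $e^u\le Cr^{-2}$ in $\Omega\times(0,T)$.
\end{pro}

\pf \emph{Step 1: exponential convergence.} We use the \L ojasiewicz--Simon argument \cite{S}. Let $\psi=w-U_*$. The forcing term $e^{-s}f$ is supported in $|y|\ge r_0e^{s/2}$, so its norm in $L^2_\rho$ decays faster than every exponential. Put $J=\me(\psi)+e^{-2s}$ and $b^2=\|\mg\psi\|_\rho^2+e^{-2s}$. For large $s$ we have $J'\le-b^2/2$. By Proposition \ref{typeII}, $J\to0$, and hence $J>0$. As long as $\|\psi\|_\rho\le\delta$, (\ref{vir}) and (\ref{coer1}) with $\lambda=0$ and $\theta=1$ give
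$$\delta d^2\le\|\mg\psi\|_\rho^2+2e^{-2s}+\|\mg\psi\|_\rho\,d .$$
Hence $d\le Cb$, $J\le Cb^2$ and $\|\psi_s\|_\rho\le-C(J^{1/2})'$. Starting from a late time $s_n$ of Proposition \ref{typeII}, we conclude that $\|\psi\|_\rho$ stays below $\delta$ and tends to zero. Also $J$, and with it $\int_s^\infty d^2$, decays exponentially.

\emph{Step 2: approximate singular solutions.} Let $\mathcal P$ be the real span of the monomials
$$|x|^\beta(\log|x|)^j\sigma^kY(x/|x|),$$
where $\beta\ge\gamma_2$, $j,k\ge0$ are integers and $Y$ is an even spherical harmonic. Such a monomial has degree $\beta+2k$. The space $\mathcal P$ is closed under products. The operator $|x|^2L$ maps the span of the functions $|x|^\beta(\log|x|)^jY$, $j\ge0$, onto itself, and $|x|^2\partial_t$ lowers $k$ and preserves the degree. So $|x|^2(\partial_t-L)$ maps the elements of any given degree onto themselves.

For $V\in\mathcal P$, define the order of $V$ as the lowest degree in the formal expansion of the residual $|x|^2(V_t-\Delta V)-2(e^V-1)$. If $V$ has order $D$, we can cancel the terms of the residual with degrees in $[D,D+1]$ by adding terms of the same degrees to $V$. The new terms of the residual have degree at least $D+\gamma_2$. Thus the order can be made arbitrarily large by adding terms of degree at least $D$.

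Given $V\in\mathcal P$, we write $\wt V=\chi(x/\sigma^{1/4})V$ in the variables $(y,s)$, put $\psi=w-U_*-\wt V$, and define $d$ as in Proposition \ref{coer}. That proposition applies for large $s$, and $|\wt V|\le Ce^{-3s/8}\min\{1,|y|^{3/2}\}$. We have $\psi_s=\mg\psi+k$, where $k$ is the sum of $2|y|^{-2}(e^{\wt V}-1)(e^\psi-1)$, the residual multiplied by $-|y|^{-2}$, and terms supported in $|y|\ge e^{s/4}$. By (\ref{core1}) and (\ref{crude}), if the order of $V$ exceeds $2\lambda'$, then
\begin{equation}\label{k}
\|k\|_\rho\le Ce^{-s/3}d+Ce^{-\lambda's}.
\end{equation}
Call $\lambda$ good if there is $V\in\mathcal P$ of order greater than $2\lambda$ with $\int^\infty e^{2\lambda s}d^2\,ds<\infty$. Both properties persist if terms of degree greater than $2\lambda$ are added to $V$. By Step 1, small positive $\lambda$ are good.

\emph{Step 3: every $\lambda$ is good.} Suppose that the supremum $\lambda_*$ of the good numbers is finite. Let $\eta=\min\{1,\lambda_*\}/10$ and take $\lambda\in(\lambda_*-\eta,\lambda_*)$, with a corresponding $V$ of order greater than $2\lambda_*+1$. For $z\in K_{\lambda_*}$, (\ref{crude}) and H\"older's inequality give $|\langle r^{-2}(e^\psi-1-\psi),z\rangle|\le C\|\psi\|_\rho^{3/2}$. Hence
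$$\Big\|\Big(\frac d{ds}+\lambda_*\Big)\Pi_{\lambda_*}\psi\Big\|_\rho\le C(d^{3/2}+\|k\|_\rho).$$
The right side is integrable against $e^{(\lambda_*+\eta)s}$. So $\Pi_{\lambda_*}\psi=e^{-\lambda_*s}z_*+O(e^{-(\lambda_*+\eta)s})$ for some $z_*\in K_{\lambda_*}$. In the variables $(x,t)$, the function $e^{-\lambda_*s}z_*$ is an element of $\mathcal P$ of degree $2\lambda_*$ that is annihilated by $\partial_t-L$. We add it to $V$. The order is still greater than $2\lambda_*+1$, and now $\|\Pi_{\lambda_*}\psi\|_\rho\le Ce^{-(\lambda_*+\eta)s}$.

Let $J=e^{2\lambda s}\big(\me(\psi)-\frac\lambda2\|\psi\|_\rho^2\big)$. Using (\ref{vir}), we find
$$e^{-2\lambda s}J'=-\|\mg\psi+\lambda\psi\|_\rho^2+\lambda Q(\psi)-\langle\mg\psi+\lambda\psi,k\rangle .$$
Apply Proposition \ref{coer} with both parameters equal to $\lambda_*$, and use (\ref{k}). If $\lambda$ is close enough to $\lambda_*$, we get $J'\le-\frac\delta2e^{2\lambda s}d^2+C'\eta e^{-2\eta s}$ for large $s$, with some $C'>0$. Put
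$$\wt J=J+C'e^{-2\eta s},\qquad I=e^{2\lambda s}d^2+C'e^{-2\eta s}.$$
Then $\wt J'\le-cI$ and $c|\wt J|\le I$, where $c\in(0,\eta]$ does not depend on $\lambda$ or $V$. Since $I$ is integrable, the nonincreasing function $\wt J$ tends to $0$. Hence $c\int_s^\infty I\le\wt J(s)\le Ce^{-c^2s}$, and $\lambda+c^2/4$ is good. For $\lambda$ close to $\lambda_*$ this is a contradiction.

\emph{Step 4: pointwise bounds.} For $|y|\le R$, Proposition \ref{apriori} and interior estimates give $|y||\nabla\psi|+|y|^2|\psi_s|\le C$. Therefore
$$\min\{1,|\psi(y,s)|\}^6|y|^5\le C\int_s^\infty\|\psi\|_\rho^2\le Ce^{-2\lambda s}.$$
Since $\lambda$ is arbitrary and $|V|\le C|x|^{3/2}$, we obtain in the original variables
\begin{equation}\label{inner}
|W|\le C_{K,R}\,r\qquad\text{for }\sigma^K\le r\le R\sqrt\sigma .
\end{equation}
Choose $t_1$ so that $e^u\le3r^{-2}$ for $r=8\sqrt\sigma$ and $t\ge t_1$. Let $q=4r^{-2}+(16(T-t_1))^{-1}$. Since $0\le\Delta q\le q^2/2$, the function $\log q-2\sigma q$ is a supersolution of the equation. For $r\ge8\sqrt\sigma$ and $t\ge t_1$ it is at least $\log(3q/4)$, so by monotonicity it dominates $u$ on the parabolic boundary of this region. Hence $e^u\le q$ there. Together with Proposition \ref{apriori}, this gives $e^u\le Cr^{-2}$.

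It follows that $W_t=\Delta W+PW$ with $0\le P\le C'r^{-2}$. The function $r-(C'+2)\sigma/r$ is a supersolution of this equation, and it is at least $r/2$ for $r^2\ge2(C'+2)\sigma$. By comparison, (\ref{inner}) extends up to $r=r_0$. Interior estimates, with this bound for $2K$ in place of $K$, give (\ref{flat1}). \fin

\section{Semigroup estimates}

Since $2$ exceeds the Hardy constant $1/4$, no selfadjoint realization of $L$ generates a semigroup. A realization that admits $r^\nu$ and excludes $r^{\bar\nu}$ does generate one. On the half-line this operator was studied in \cite{BDG}, see also \cite{MS}. We use it to define a complex version of (\ref{eq1}) near $U_*$. Functions in this section are even and complex valued, and $\|\cdot\|$ is the $L^2$-norm.

Let $H_0$ be the operator $L$ on $\R^3$ with domain $\mz(\R^3)\oplus\mathbb C\chi r^\nu$, and let $\theta<\pi$. For $z\ne0$ with $|\arg z|\le\theta$ and every even $k\in L^2$, the equation $(z-H_0)\phi=k$ has a unique solution. Writing it as $\phi=v+b\chi_hr^\nu$ with $h=|z|^{-1/2}$ and $v\in\mz(\R^3)$, we have
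\begin{equation}\label{res0}
|z|\,\|\phi\|+|z|^{1/2}|b|+\|\Delta v\|\le C_\theta\|k\| .
\end{equation}
Indeed, by scaling we may take $|z|=1$. On harmonics of degree at least $2$, testing $\Delta v$ with $r^{-2}\bar v$ gives $\frac{21}4\|r^{-2}v\|\le\|\Delta v\|$. So there $L$ is selfadjoint on $H^2$ by the Kato--Rellich theorem, and it is nonpositive. On radial functions the resolvent is the bounded operator with kernel
$$(rr')^{-1/2}I_{i\omega}\big(\sqrt z\min\{r,r'\}\big)K_{i\omega}\big(\sqrt z\max\{r,r'\}\big)$$
with respect to $r'^2dr'$, see \cite{BDG}, and Lemma \ref{lin}(ii) gives the form of $\phi$. We note for later use that
\begin{equation}\label{bes}
r^{-1/2}K_{i\omega}(\sqrt z\,r)=c_+r^\nu+c_-r^{\bar\nu}+O(r^{3/2}),\qquad
\Theta(z):=\frac{c_+}{c_-}=\frac{\Gamma(-i\omega)}{\Gamma(i\omega)}\Big(\frac z4\Big)^{i\omega},
\end{equation}
where $c_\pm\ne0$. Thus $|\Theta(z)|=e^{-\omega\arg z}$.

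Now put $\wt U=\chi_{r_0}U_*$ and $\zeta=\chi_{r_0/2}$. From here on $W=u-\wt U$, which agrees with the earlier notation in $B_{r_0}$. Then
$$W_t=(\Delta+e^{\wt U})W+\mn(W),\qquad\mn(v)=e^{\wt U}(e^v-1-v)+\Delta\wt U+e^{\wt U}.$$
Let $X$ be the space of even functions in $L^2(\Omega)$. Let $D$ be the space of functions
$$\phi=\pi\phi+b(\phi)\zeta r^\nu,\qquad\pi\phi\in\mz(\Omega)\cap H^1_0(\Omega),\quad b(\phi)\in\mathbb C,$$
with the norm $\|\phi\|_D=\|\pi\phi\|_{H^2}+|b(\phi)|$. Let $H=\Delta+e^{\wt U}$ with domain $D$.

\begin{pro}\label{gen}
For $\theta<\pi$, $|\arg z|\le\theta$ and $|z|$ large, $z-H$ maps $D$ onto $X$, and
$$|z|\,\|\phi\|+\|\phi\|_D\le C_\theta\|(z-H)\phi\| .$$
So $H$ generates a holomorphic semigroup of angle $\pi/2$ on $X$.
\end{pro}

\pf Apply (\ref{res0}) to $\zeta\phi$, noting that $\|(\zeta-\chi_h)r^\nu\|_{H^2}\le C/h$. Apply the resolvent estimate for the Dirichlet Laplacian to $(1-\zeta)\phi$. The error terms are bounded by
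$$C\|\phi\|_{H^1(\Omega\setminus B_{r_0/2})}\le C|z|^{-1/2}\big(|z|\,\|\phi\|+\|\phi\|_D\big)$$
and can be absorbed. Patching the same two resolvents with cut-off functions gives a right inverse of $z-H$ up to an operator of norm $O(|z|^{-1/2})$. Hence $z-H$ is onto. \fin

We consider the equation
\begin{equation}\label{cx}
\phi_t=H\phi+\mn(\pi\phi),
\end{equation}
in which the singular part of $\phi$ is left out of the nonlinear term. Let
$$\Sigma_c=\{t\in\mathbb C:\ \re t>c\,|\im t|\}.$$

\begin{pro}\label{flow}
For every $M_0$ there are $T_0,C>0$ such that each $\phi_0$ with $\|\phi_0\|_D\le M_0$ is the initial value of a holomorphic solution of (\ref{cx}) in $\Sigma_{1/2}\cap\{|t|<T_0\}$, with $\|\phi(t)\|_D\le C$. The difference $\delta$ of two such solutions satisfies
\begin{equation}\label{lip}
\|\delta(t)\|+|t|^{1/2}|b(\delta(t))|+|t|\,\|\delta(t)\|_D\le C\|\delta(0)\| .
\end{equation}
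If $\wh\phi$ is bounded in $D$ and solves (\ref{cx}) for real $t$ with an additional source $k$, then
\begin{equation}\label{lip2}
\|\phi-\wh\phi\|+|b(\phi-\wh\phi)|^2\le C\big(\|\phi(0)-\wh\phi(0)\|+\sup\|k\|\big).
\end{equation}
\end{pro}

\pf Taking the norm of $\phi$ in $L^2(B_h)$, using (\ref{rel}) and optimizing in $h$, we get
\begin{equation}\label{int}
|b(\phi)|^2\le C\|\phi\|\,\|\phi\|_D .
\end{equation}
Let $Y$ be the space with norm $\|v\|_Y=\sup r^{-1/3}|v|$. By (\ref{int}) and the embedding $H^{11/6}\subset C^{1/3}$, we have $\|\pi\phi\|_Y\le C\|\phi\|^{1/24}\|\phi\|_D^{23/24}$. Therefore
$$\|\pi e^{tH}k\|_Y\le C|t|^{-23/24}\|k\|\qquad\text{for }t\in\Sigma_{1/4},\ |t|\le1 .$$
Since $r^{-4/3}\in L^2(\Omega)$, the map $\mn:Y\to X$ is holomorphic and Lipschitz on bounded sets. We can thus solve the variation of constants formula for $\pi\phi$ by contraction, among bounded holomorphic $Y$-valued functions on $\Sigma_{1/4}\cap\{|t|<2T_0\}$. The formula gives $\|\phi(t)-\phi_0\|\le C|t|$. By Cauchy's estimate $\|\phi_t\|\le C$ in the smaller sector, and the equation gives $\|\phi\|_D\le C$.

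The singular Gronwall inequality along rays gives $\|\pi\delta(t)\|_Y\le C|t|^{-23/24}\|\delta(0)\|$, and then $\|\delta(t)\|\le C\|\delta(0)\|$. Cauchy's estimate, the equation and (\ref{int}) yield (\ref{lip}). The same Gronwall argument and (\ref{int}) yield (\ref{lip2}). \fin

\section{The blow-up rate}

In this section we prove Theorem \ref{T1}. By (\ref{Phi}), the coefficient of $r^\nu$ produced by a core lies on a logarithmic spiral. We first prove a Liouville theorem for functions with values on such a spiral. We then extract a function of this kind from a type II solution.

\begin{pro}\label{liou}
Let $a:\R\to\mathbb C$ satisfy
\begin{equation}\label{spi}
a=c_1|a|^{1-2i\omega}\ \text{ a.e.},\qquad\|a\|_{H^{1/2}(n,n+2)}\le Ce^{-n}\quad(n\in\mathbb Z),
\end{equation}
where $|c_1|=1$. Suppose that for each $n\in\mathbb Z$ there is a holomorphic function $\beta_n$ on $n+\Sigma_1$ such that
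\begin{equation}\label{beta}
|\beta_n(t)|\le Ce^{-n}\big(1+|t-n|^{-1/2}\big)
\end{equation}
and
\begin{equation}\label{lap}
\int_n^\infty e^{-zt}\big(a-\Theta(z)\bar a-\beta_n\big)\,dt=0\qquad\text{for }\re z>0 .
\end{equation}
Then $a=0$, and hence $\beta_n=0$.
\end{pro}

\pf Rotating the contour, we see that the Laplace transform of $\beta_n$ equals $e^{-n(z+1)}q_n(z)$, where $q_n$ is holomorphic in $|\arg z|<3\pi/4$ and locally bounded there, uniformly in $n$. So (\ref{lap}) continues to the part of this sector where $\re z>-1$. Let $z\to-1+i\xi$ with $\xi>1$, and then $n\to-\infty$, in the sense of distributions in $\xi$. The term $e^{-in\xi}q_n(-1+i\xi)$ tends to zero. Thus the Fourier transform of $\alpha=e^ta$ satisfies
$$\wh\alpha=\Theta(-1+i\xi)\,\wh{\bar\alpha}\qquad\text{for }\xi>1 .$$
Let $p$ be smooth, with $p=0$ for $\xi\le3/2$ and $p=1$ for $\xi\ge2$. Put $\wt p=p\,\Theta(-1+i\xi)$. Both are symbols of order zero, $|\wt p|\le e^{-\pi\omega/2}<1/2$ for $\xi\ge2$, and $p(D_t)\alpha=\wt p(D_t)\bar\alpha$, where $D_t=-i\partial_t$.

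For small $h>0$ let $\eta=(1+h^2t^2)^{-1}$ and $F=\eta\alpha\in H^{1/2}(\R)$. Then
$$\eta\,p(D_t)\alpha=p(D_t)F-2ih^2t\eta\,p'(D_t)F-h^2\eta\,p''(D_t)F,$$
and similarly for $\wt p$ and $\bar F$. Hence $\|p(D_t)F-\wt p(D_t)\bar F\|_{H^1}\le Ch\|F\|$. With the unitary Fourier transform, it follows that
$$\int_2^\infty\xi|\wh F(\xi)|^2d\xi\le\frac12\int_2^\infty\xi|\wh F(-\xi)|^2d\xi+Ch^2\|F\|^2,$$
and therefore
\begin{equation}\label{up}
\int_\R\xi|\wh F|^2d\xi\le(2+Ch^2)\|F\|^2 .
\end{equation}

On the other hand, a Lipschitz curve on the spiral satisfies $\im(\bar aa')=-\omega(|a|^2)'$. This gives
\begin{equation}\label{down}
\int_\R\xi|\wh F|^2d\xi=\omega\int_\R(\eta^2e^{2t})'|a|^2dt\ge2\omega(1-h)\|F\|^2 .
\end{equation}
To justify the equality for our $a$, mollify $|a|$ and compose with the Lipschitz map $m\mapsto c_1m^{1-2i\omega}$. Composition with a Lipschitz map is continuous in $H^{1/2}$, and (\ref{spi}) controls the tails. Since $2\omega=\sqrt7>2$, (\ref{up}) and (\ref{down}) give $F=0$ for small $h$. \fin

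\emph{In the rest of this section we assume that the blow-up is of type II.} Let $M=C_1+1$, with $C_1$ from Proposition \ref{flat}. For $t$ near $T$, let $\kappa(t)$ be the least number such that
$$[W](x,t)\le Mr^{3/4}\qquad\text{for }\kappa(t)\le r\le r_0 .$$
It is positive, because $W\to-\infty$ as $x\to0$. Put $\bar\kappa(t)=\sup_{[t,T)}\kappa$ and $p(s)=-\log\bar\kappa(T-e^{-s})$. The function $p$ is finite and nondecreasing, and by (\ref{flat1})
\begin{equation}\label{p}
p(s)/s\to\infty\qquad\text{as }s\to\infty .
\end{equation}
As in Borel's growth lemma, there are arbitrarily large $s_0$ such that
\begin{equation}\label{bor}
p(s_0+1/p_0)\le2p_0,\qquad p_0=p(s_0),
\end{equation}
since otherwise $p$ would be unbounded on a bounded interval. We let $s_0\to\infty$ through such values. All limits below refer to this sequence, and constants are independent of $s_0$.

For integers $n\ge0$ define
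$$\tau=p_0^3,\qquad s_n=s_0+n/\tau,\qquad t_n=T-e^{-s_n},\qquad\ell_n=(e^{-s_n}/\tau)^{1/2}.$$
Thus $t_{n+1}-t_n=(1+o(1))\ell_n^2$. By (\ref{p}),
\begin{equation}\label{scales}
\log(1/\ell_n)=o(p(s_n))\qquad\text{uniformly in }n .
\end{equation}
The functions $(1-\chi_{\kappa(t_n)})W(t_n)$ are bounded in $D$, because $r^{-5/4}\in L^2(\Omega)$. Let $W_n$ be the solution of (\ref{cx}) with this value at $t=t_n$, and let $b_n=b(W_n)$. These solutions exist beyond $T$.

With $h=\bar\kappa(t_n)$, the function $(1-\chi_h)W$ is bounded in $D$ on $[t_n,T)$ and has $b=0$. It solves (\ref{cx}) with a source of size $O(h^{-5/4})$ supported in $B_{2h}$. Since $|W|\le C(1+|\log r|)$, (\ref{lip2}) gives
\begin{equation}\label{rough}
\|W-W_n\|+|b_n|\le Ce^{-p(s_n)/8}\qquad\text{on }[t_n,T).
\end{equation}

We measure the error of the approximation by
$$m_n=\frac{\|W(t_n)-W_n(t_n)\|}{\ell_n}+\sup_{[t_{n+1},t_{n+2}]}\Big(\frac{\|W-W_n\|}{\ell_n}+|b_n|\Big)+\sup_{[t_n,t_{n+1}]}\kappa^{5/2}.$$
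By (\ref{scales}) and (\ref{rough}), $m_n\le e^{-p(s_n)/9}$. In view of (\ref{p}), the maximum
$$\Lambda=\max_ne^nm_n$$
is attained at some index $n_*$. By (\ref{bor}), there is $n\ge p_0^2-1$ with $m_n\ge ce^{-5p_0}$. Hence $\Lambda\to\infty$ and $n_*\to\infty$. We write $m_*=m_{n_*}$ and $\ell=\ell_{n_*}$. Our aim is to prove that $m_*=o(m_*)$.

For $n\ge1$, $\|W_n(t_n)-W_{n-1}(t_n)\|\le\ell_nm_n+\ell_{n-1}m_{n-1}$. So by (\ref{lip}), for $t\in t_n+\Sigma_{1/2}$ with $|t-t_n|<3e^{-s_n}$,
\begin{equation}\label{diff}
\|W_n-W_{n-1}\|+|t-t_n|^{1/2}|b_n-b_{n-1}|+|t-t_n|\,\|W_n-W_{n-1}\|_D\le C\ell_n\Lambda e^{-n}.
\end{equation}
Summing these differences, we obtain
\begin{equation}\label{L2}
\|W-W_n\|\le C\ell_n\Lambda e^{-n}\qquad\text{on }[t_n,T).
\end{equation}

The next result carries the smallness of $b_n$ from real to complex times with no loss. Its proof uses a pseudoanalytic extension in the sense of Dyn'kin \cite{D}. The map $\zeta\mapsto1-e^{-\zeta}$ preserves the right half-plane and the positive axis, so by the Schwarz--Pick lemma it preserves every $\Sigma_c$. Therefore
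$$\mathbf b_n(\zeta)=b_n\big(T-e^{-s_0-\zeta/\tau}\big)$$
is holomorphic in $n+\Sigma_{1/2}$.

\begin{pro}\label{sector}
For $\zeta\in n+\Sigma_1$ we have $|\mathbf b_n(\zeta)|\le C\Lambda e^{-n}\big(1+|\zeta-n|^{-1/2}\big)$.
\end{pro}

\pf Put $\mathbf b_n=0$ for $n<0$, and $\lambda_c(\zeta)=\re\zeta-c|\im\zeta|$. The time $t$ corresponding to $\zeta$ satisfies $|t-t_n|\ge c\,\ell_n^2\min\{1,\re\zeta-n\}$. By (\ref{diff}), and since $|b_0|\le C\le C\Lambda$, we have for all integers $n$
\begin{equation}\label{bdiff}
|\mathbf b_n-\mathbf b_{n-1}|\le C\Lambda e^{-n}\big(1+|\zeta-n|^{-1/2}\big)\qquad\text{in }n+\Sigma_{1/2}.
\end{equation}
It is therefore enough to prove the claim when $\lambda_1(\zeta)\ge n+1$.

We first note that, for fixed $s_0$,
\begin{equation}\label{finite}
\sup_n\ \sup_{\lambda_1(\zeta)\ge n+1}e^n|\mathbf b_n(\zeta)|<\infty .
\end{equation}
Indeed, $z\mapsto b_n(t_n+e^{-s_n}z)$ is uniformly bounded in $\Sigma_{1/2}\cap\{|z|<3\}$ and satisfies (\ref{rough}) on $(0,1)$. The points $1-e^{-\zeta/\tau}$ with $\lambda_1(\zeta)\ge1$ lie in a compact subset of this domain. By the two constants theorem, the inner supremum is at most $Ce^{n-\vartheta p(s_n)}$ with $\vartheta=\vartheta(\tau)>0$. Now (\ref{p}) gives (\ref{finite}).

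We work in the upper half-plane; the lower one is treated in the same way. Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$, and define
$$F(\zeta)=\sum_n\eta\big(\lambda_{1/2}(\zeta)-n\big)\big(\mathbf b_n(\zeta)-\mathbf b_{n-1}(\zeta)\big).$$
By (\ref{bdiff}), $|\bar\partial F|\le C\Lambda e^{-\lambda_{1/2}}$ and
\begin{equation}\label{Fb}
|F-\mathbf b_n|\le C\Lambda e^{-n}\qquad\text{if }\lambda_{1/2}(\zeta)\ge n+1 .
\end{equation}
Let $G=e^{(1+i)\zeta}F$, so that $|G|=e^{\lambda_1}|F|$ and $|\bar\partial G|\le C\Lambda e^{-\im\zeta/2}$. By (\ref{finite}) and (\ref{Fb}), $G$ is bounded. Since $|\mathbf b_n|\le m_n$ on $[n+1,n+2]$, we have $|G|\le C\Lambda$ on the real axis. The function
$$G_1(\zeta)=\frac1\pi\int_{\im z>0}\frac{\bar\partial G(z)}{\zeta-z}\cdot\frac{z-\bar z+i}{\zeta-\bar z+i}\,d^2z$$
satisfies $\bar\partial G_1=\bar\partial G$. The second factor is at most $C(1+\im z)/(1+|\zeta-z|)$ in modulus, so $|G_1|\le C\Lambda$. The maximum principle for the bounded holomorphic function $G-G_1$ gives $|G|\le C\Lambda$. The claim now follows from (\ref{Fb}). \fin

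We now rescale around $t_{n_*}$. We replace $x$ by $\ell x$, $t$ by $t_{n_*}+\ell^2t$, $u$ by $u+2\log\ell$, $b_n$ by $\ell^\nu b_n$ and the index $n$ by $n_*+n$, and we keep the old symbols. Then $t_n\to n$ for every $n\in\mathbb Z$. Functions are extended by zero outside the rescaled domain. Put
$$\eps=m_*\ell^{-1/2}.$$
By (\ref{scales}), $\eps\le\ell^{1/2}\to0$. By Proposition \ref{sector}, along a subsequence, $b_n/\eps\to\beta_n$ locally uniformly in $n+\Sigma_1$ for every $n$, and (\ref{beta}) holds.

\begin{pro}\label{limit}
Along a further subsequence, for each $n\in\mathbb Z$,
$$(W-W_n)/\eps\to Z_n\qquad\text{in }C_{\rm loc}\big((n,\infty);L^2(\R^3)\big).$$
The limit is bounded in $L^2(\R^3)$, belongs to $H^1_{\rm loc}((n,\infty);L^2)$, solves $\partial_tZ_n=LZ_n$ for $x\ne0$, and tends weakly to $0$ as $t\downarrow n$. There is a function $a$, independent of $n$ and satisfying (\ref{spi}), such that
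\begin{equation}\label{amp}
Z_n-(a-\beta_n)r^\nu-\bar a\,r^{\bar\nu}\in\mz(B_{1/2})\qquad\text{for a.e. }t>n .
\end{equation}
Moreover, locally uniformly in $t$,
\begin{equation}\label{small}
\|W(t)\|_{L^2(B_h)}\le C\big(\eps h^{1/2}+\ell^{1/2}h^3\big)\qquad\text{for }0<h<1/2 .
\end{equation}
\end{pro}

\pf We treat $n=0$. For other $n$ the argument is the same with $\eps e^{-n}$ in place of $\eps$, and it gives the same constants. Unless stated otherwise, estimates are locally uniform in $t>0$.

\emph{Step 1: away from the origin.} On bounded sets $W_0=v+b_0r^\nu$, where $v$ is the rescaled regular part. By Proposition \ref{flow}, (\ref{rel}) and scaling,
\begin{equation}\label{v}
|v|\le C\ell^{1/2}r^{1/2},\qquad\|v\|_{H^2(B_4)}\le C\ell^{1/2}
\end{equation}
in the complex sector at $t_0$. By Cauchy's estimate the same bounds hold for $v_t$, and $|\partial_tb_0|\le C\eps$. The difference $\delta=W-W_0$ satisfies $\|\delta\|\le C\eps$ for $t\ge t_0$ by (\ref{L2}), and $\delta(t_0)$ is supported in a ball that shrinks to the origin. On bounded sets
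$$\delta_t=L\delta+P(\delta+b_0r^\nu),$$
where $P\to0$ locally uniformly in $x\ne0$, up to $t=t_0$. Hence $\delta/\eps$ converges locally smoothly for $x\ne0$ and $t>0$ to a solution $Z_0$ of the linear equation. It is bounded in $L^2$, and its weak initial value is zero.

In the whole domain, $|\delta_t-\Delta\delta|\le Cr^{-2}|\delta|+Cr^{-5/2}|b_0|$. Therefore
$$\frac d{dt}\|(1-\chi_R)\delta\|^2\le CR^{-2}\|\delta\|^2+CR^{-1}|b_0|\,\|\delta\|.$$
So $\|(1-\chi_R)\delta\|^2\le C\eps^2/R$ for $R\ge1$. It remains to study the origin.

\emph{Step 2: the regular part.} In $B_4$ we have
\begin{equation}\label{veq}
v_t=Lv+2r^{-2}(e^v-1-v)-(\partial_tb_0)r^\nu .
\end{equation}
Starting from (\ref{v}) and applying Lemma \ref{lin}(iii) with $\beta=1$ and then with $\beta=3/2$, we obtain
\begin{equation}\label{v32}
|v|\le C\ell^{1/2}r^{3/2}.
\end{equation}
Write $v=V+iV_1$ with $V$ and $V_1$ real. Since $W$ is real, $V_1=-\im(\delta+b_0r^\nu)$. So $V_1$ is $O(\eps)$ in $L^2(B_4)$, and in $C^1$ away from the origin. By (\ref{veq}),
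$$|(\partial_t-L)V_1|\le C\ell^{1/2}r^{-2}|V_1|+C\eps r^{-1/2}.$$
Multiply $V_1$ by $\chi_2$ and by a cut-off function in $t$, take the Fourier transform in $t$, and apply (\ref{res0}) on the imaginary axis, where now $b=0$. The first term on the right is absorbed by (\ref{rel}). We conclude that
\begin{equation}\label{V1}
V_1/\eps\ \text{ is bounded in }\ H^1_{\rm loc}\big(L^2(B_2)\big)\cap L^2_{\rm loc}\big(\mz(B_2)\big).
\end{equation}

\emph{Step 3: the core.} Let $\psi=W-V=\re(\delta+b_0r^\nu)$, and let $d(t)$ be as in Proposition \ref{core}. That proposition applies to $u(\cdot,t)$ and $V$, because $\|\psi\|_{L^2(B_2)}\le C\eps$. By (\ref{veq}), $\psi_t=\mf\psi+k$ with
$$k=2r^{-2}(e^V-1)(e^\psi-1)+2r^{-2}e^V(1-\cos V_1)+\re\big((\partial_tb_0)r^\nu\big).$$
By (\ref{core1}), (\ref{v32}) and (\ref{V1}), $\|k\|_{L^2(B_2)}\le C\ell^{1/2}d+k_1(t)$, where $k_1/\eps$ is bounded in $L^2_{\rm loc}$. Put
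$$J(t)=\int_{B_1}\Big(\frac12|\nabla\psi|^2-2r^{-2}(e^\psi-1-\psi)\Big).$$
By Step 1, $\psi$ and its derivatives are $O(\eps)$ for $1\le r\le2$. Hence
\begin{equation}\label{J}
J'\le-cd^2+C(\eps^2+k_1^2),\qquad2J=\int_{B_1}\big(2r^{-2}g(\psi)-\psi\,\mf\psi\big)+O(\eps^2).
\end{equation}

We claim that $|J|\le C\eps(d+\eps)$. Let
$$h=\max\big\{\eps^{1/2}(d+\eps)^{-1/2},\ K\eps^{2/3}\big\}.$$
If $K$ is a large constant, Proposition \ref{core} applies to $u(hx,t)+2\log h$ and $V(hx,t)$. Using also $|g(\psi)|\le C\psi^2$ outside $B_{h/2}$, we get
$$\int_{B_1}r^{-2}|g(\psi)|\le C\min\{h,\ \eps^2h^{-2}+h^2d^2\}+C\eps^2h^{-2}.$$
We always have $\eps^2h^{-2}\le\eps(d+\eps)$. If $h$ equals the first entry of the maximum, then $h^2d^2\le\eps d$. If it equals the second, then $h=K^3\eps^2h^{-2}$. This proves the claim.

Multiply the inequality in (\ref{J}) by the square of a cut-off function in $t$ and integrate by parts. By the claim, $d/\eps$ is bounded in $L^2_{\rm loc}$. So $\psi_t/\eps$ is bounded in $L^2_{\rm loc}(L^2(B_2))$. By (\ref{core1}), for $0<h<1/2$,
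$$\|\psi(t)\|_{L^2(B_h)}\le Ch\,d(t')+C\eps|t-t'|^{1/2}.$$
Averaging over $t'\in(t,t+h)$ gives $\|\psi(t)\|_{L^2(B_h)}\le C\eps h^{1/2}$. With (\ref{v32}) this proves (\ref{small}). Since
\begin{equation}\label{dec}
\delta=\psi-iV_1-b_0r^\nu,
\end{equation}
we also obtain the stated convergence and regularity of $Z_0$.

\emph{Step 4: the amplitude.} By Fatou's lemma, for almost every $t$ the ratio $d(t)/\eps$ is bounded along a subsequence. By (\ref{core2}) and (\ref{Phi}), the limit of $\psi(t)/\eps$ then lies in $2\re(a(t)r^\nu)+\mz(B_{1/2})$, where $a(t)$ is a limit of the numbers $a_\eps=c_0\mu^{-\nu}/\eps$. These satisfy $a_\eps=c_\eps|a_\eps|^{1-2i\omega}$, where $|c_\eps|=1$ and $c_\eps$ depends only on $\eps$. We may assume that $c_\eps\to c_1$. This gives the first part of (\ref{spi}), and (\ref{amp}) follows from (\ref{dec}) and (\ref{V1}).

By (\ref{diff}), $Z_n-Z_{n-1}\in\mathbb Cr^\nu+\mz(B_1)$ for $t>n$. So the coefficient $\bar a$ of $r^{\bar\nu}$ does not depend on $n$. Finally, let $\eta(t)$ be a cut-off function. Apply Lemma \ref{lin}(ii) to the Fourier transform in $t$ of the spherical mean of $\eta Z_n$, with $h=(1+|\xi|)^{-1/2}$. This gives
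$$\|\eta a\|_{H^{1/2}}\le C\big(\|\eta Z_n\|_{H^1(L^2(B_1))}+\|\eta LZ_n\|_{L^2(L^2(B_1))}\big),$$
and the second part of (\ref{spi}) follows. \fin

\noindent\emph{Proof of Theorem \ref{T1}.} The first statement is Proposition \ref{single}. Assume that the blow-up is of type II, and consider the limits just constructed. For $\re z>0$ let
$$I(t)=\int_{\R^3}Z_n(x,t)\,r^{-1/2}K_{i\omega}(\sqrt z\,r)\,dx .$$
By Green's formula, (\ref{bes}) and (\ref{amp}),
$$I'=zI-8\pi i\omega\big((a-\beta_n)c_--\bar a\,c_+\big).$$
The function $I$ is bounded and tends to $0$ as $t\downarrow n$. Multiplying by $e^{-zt}$ and integrating, we obtain (\ref{lap}). By Proposition \ref{liou}, $a=0$ and $\beta_n=0$.

Now $Z_0(t)$ lies in the domain of $H_0$ for almost every $t$, so $Z_0(t)=e^{(t-h)H_0}Z_0(h)$ for $0<h<t$. Since $Z_0(h)$ tends weakly to zero as $h\downarrow0$, $Z_0=0$. This shows that the second term in the definition of $m_*$ is $o(m_*)$.

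For the other two terms we return to the original variables. Let $t\in[t_{n_*},t_{n_*+1}]$ and $\kappa=\kappa(t)$. By (\ref{scales}), $\kappa$ is smaller than any fixed power of $\ell$. By (\ref{small}),
\begin{equation}\label{last}
\sup_{t-\kappa^2\le t'\le t}\|W(t')\|_{L^2(B_{2\kappa})}\le C\big(m_*\ell\,(\kappa/\ell)^{1/2}+\kappa^3/\ell\big).
\end{equation}
By the minimality of $\kappa$, we have $[W](x,t)=M\kappa^{3/4}$ at some point with $|x|=\kappa$. The function $W$ solves $W_t=\Delta W+PW$, where $r^2P=2(e^W-1)/W$ is bounded and, by Proposition \ref{apriori}, H\"older continuous on the scale $\kappa$. Interior estimates and (\ref{last}) give $\kappa^{9/4}\le C(m_*+\kappa^3/\ell)$. Hence $\kappa^{9/4}\le Cm_*$, and the third term of $m_*$ is $o(m_*)$. The right side of (\ref{last}) is then $o(m_*\ell)$. Since $W-W_{n_*}=\chi_\kappa W$ at $t=t_{n_*}$, the first term of $m_*$ is $o(m_*)$ as well.

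Thus $m_*=o(m_*)$. This is impossible, because $\kappa>0$ implies $m_*>0$. So the blow-up is of type I. \fin

\section{The selfsimilar blow-up profile}

To prove Theorem \ref{T2} we have to exclude a continuum of limits. We use an analyticity argument, as Pol\'a\v cik and Quittner \cite{PQ} do for the power nonlinearity. In this section primes denote derivatives in $r$, and $\varrho=r^2e^{-r^2/4}$.

Let $\varphi_\alpha$ be the radial solution of (\ref{ss}) with $\varphi_\alpha(0)=\alpha$. Let $\mathcal A$ be the set of $\alpha>0$ such that $\varphi_\alpha$ is defined and nonincreasing on $[0,\infty)$ and $\varrho\varphi_\alpha'\to0$ at infinity.

\begin{pro}\label{disc}
For $\alpha\in\mathcal A$, the function $\varphi_\alpha$ satisfies (\ref{asy}). The set $\mathcal A$ contains no interval.
\end{pro}

\pf For $\alpha\in\mathcal A$ we have $\int_0^\infty\varrho(e^{\varphi_\alpha}-1)=0$ and
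\begin{equation}\label{ode}
-\varphi_\alpha'(r)=\frac1{\varrho(r)}\int_r^\infty\varrho\,(1-e^{\varphi_\alpha})\le\frac1{\varrho(r)}\int_r^\infty\varrho=\frac2r+O(r^{-3}).
\end{equation}
This bound passes to limits, so $\mathcal A$ is closed in $(0,\infty)$. For large $r$ we have $e^{\varphi_\alpha}\le1-c$. Then (\ref{ode}) gives first $e^{\varphi_\alpha}\le Cr^{-c}$ and next $\varphi_\alpha'=-2/r+O(r^{-1-c})$. This proves (\ref{asy}).

Fix $\alpha_0\in\mathcal A$, write $\varphi=\varphi_{\alpha_0}$, and take $R$ large. For small $b$, the equation
$$\eta(r)=b+\int_R^r\frac1{\varrho(r')}\int_{r'}^\infty\varrho\,e^\varphi(e^\eta-1)\,dr''\,dr'$$
has a unique solution $\eta_b$ with $|\eta_b|\le1$ on $[R,\infty)$, by contraction, and $\eta_b$ is analytic in $b$. We claim that $\alpha$ near $\alpha_0$ belongs to $\mathcal A$ if and only if
\begin{equation}\label{match}
\varphi_\alpha'(R)-\varphi'(R)=\eta_b'(R),\qquad b=\varphi_\alpha(R)-\varphi(R).
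\end{equation}
If $\alpha\in\mathcal A$, then (\ref{ode}) gives $e^{\varphi_\alpha}\le e^{\varphi_\alpha(R)}R/r$ for $r\ge R$. It follows that $|\varphi_\alpha-\varphi|\le1$ there, and so $\varphi_\alpha-\varphi=\eta_b$. Conversely, (\ref{match}) implies $\varphi_\alpha=\varphi+\eta_b$ for $r\ge R$. This function satisfies (\ref{ode}) and decreases there. It also decreases on $[0,R]$, because $\varphi''(0)<0$ and $\varphi'<0$ for $r>0$.

Equation (\ref{match}) is analytic in $\alpha$. So if $\mathcal A$ contains an interval, then $\mathcal A=(0,\infty)$. As $\alpha\to0$, $\varphi_\alpha/\alpha\to1-r^2/6$ locally in $C^1$. By (\ref{poh}), $\int(r^2-2)|\nabla\varphi_\alpha|^2\rho=0$, and Fatou's lemma gives $\int(r^2-2)r^2\rho\le0$. This is false, since the integral equals $48$. \fin

\noindent\emph{Proof of Theorem \ref{T2}.} Let $w$ have centre $(0,T)$. By Theorem \ref{T1}, $w\le C$, and the variation of constants formula gives $|\nabla w|\le C$. Also $w(0,s)\ge0$. By (\ref{en}), the set of locally uniform limits of $w(\cdot,s)$ as $s\to\infty$ is a compact connected set of solutions of (\ref{ss}). By Proposition \ref{class}, each limit is $\varphi_\alpha$ with $\alpha\in\mathcal A\cup\{0\}$. By Proposition \ref{disc} there is only one, and it is either zero or satisfies (\ref{asy}). \fin

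\begin{thebibliography}{99}

\bibitem{BE} J. Bebernes and D. Eberly, \emph{Mathematical Problems from Combustion Theory}, Springer, 1989.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, Further qualitative properties for elliptic equations in unbounded domains, Ann. Scuola Norm. Sup. Pisa 25 (1997), 69--94.

\bibitem{BV} M.-F. Bidaut-V\'eron and L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations, Invent. Math. 106 (1991), 489--539.

\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, Homogeneous Schr\"odinger operators on half-line, Ann. Henri Poincar\'e 12 (2011), 547--590.

\bibitem{CRS} C. Collot, P. Rapha\"el and J. Szeftel, On the stability of type I blow up for the energy super critical heat equation, Mem. Amer. Math. Soc. 260 (2019).

\bibitem{DMWZ} M. del Pino, M. Musso, J. Wei and Y. Zhou, Collapsing-tube type II blow-up for the energy-supercritical heat equation, arXiv:2607.16733.

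\bibitem{D} E. M. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993), 45--70.

\bibitem{ET} D. Eberly and W. C. Troy, Existence of logarithmic-type solutions to the Kapila--Kassoy problem in dimensions 3 through 9, J. Differential Equations 70 (1987), 309--324.

\bibitem{FP} M. Fila and A. Pulkkinen, Nonconstant selfsimilar blow-up profile for the exponential reaction-diffusion equation, Tohoku Math. J. 60 (2008), 303--328.

\bibitem{FMc} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, Indiana Univ. Math. J. 34 (1985), 425--447.

\bibitem{FII} Y. Fujishima, R. Ichiya and N. Ioku, Nondegeneracy and asymptotic behavior of type I blow-up for semilinear heat equations with general nonlinearities, arXiv:2610.19332.

\bibitem{FK} Y. Fujishima and T. Kan, Uniform boundedness and blow-up rate of solutions in non-scale-invariant superlinear heat equations, arXiv:2412.20402.

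\bibitem{GK} Y. Giga and R. V. Kohn, Asymptotically self-similar blow-up of semilinear heat equations, Comm. Pure Appl. Math. 38 (1985), 297--319.

\bibitem{GK2} Y. Giga and R. V. Kohn, Characterizing blowup using similarity variables, Indiana Univ. Math. J. 36 (1987), 1--40.

\bibitem{MM} H. Matano and F. Merle, On nonexistence of type II blowup for a supercritical nonlinear heat equation, Comm. Pure Appl. Math. 57 (2004), 1494--1541.

\bibitem{MS} G. Metafune and M. Sobajima, Spectral properties of non-selfadjoint extensions of the Calogero Hamiltonian, arXiv:1405.5660.

\bibitem{MTZ} H. Miura, J. Takahashi and Y. Zhou, Type I blow-up and energy collapsing for the energy-critical nonlinear heat equation in higher dimensions, arXiv:2612.41244.

\bibitem{Mi} N. Mizoguchi, Nonexistence of type II blowup solution for a semilinear heat equation, J. Differential Equations 250 (2011), 26--32.

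\bibitem{PQ} P. Pol\'a\v cik and P. Quittner, On the multiplicity of self-similar solutions of the semilinear heat equation, arXiv:1906.11159.

\bibitem{P} A. Pulkkinen, Blow-up profiles of solutions for the exponential reaction-diffusion equation, Math. Methods Appl. Sci. 34 (2011).

\bibitem{Q} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, Duke Math. J. 170 (2021), 1113--1136.

\bibitem{S} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.

\end{thebibliography}

\end{document}
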